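\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{M^{s,2}_p}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for mKdV in modulation spaces]{A short proof of global well-posedness and equicontinuity for mKdV in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haque, Killip, Vi\c{s}an, and Zhang that the complex mKdV and cubic NLS equations are globally well-posed in $\M(\R)$, with orbits that are bounded and equicontinuous uniformly in time. In place of the series for the perturbation determinant, we use a scalar Riccati equation, which is solved by one contraction argument. The proof covers all $1\leq p<\infty$ and $s\geq 0$ at once, so the original restriction $s<3/2-1/p$ is not needed. As in the original, the final passage to well-posedness uses the known theory in Sobolev spaces.
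\end{abstract}

\maketitle

\section{Introduction}

This note concerns two completely integrable equations for a complex-valued function $u(t,x)$ on $\R\times\R$: the modified Korteweg--de Vries equation
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_t u+\partial_x^3u=\pm6|u|^2\partial_xu
\end{equation}
and the cubic nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}\label{nls}
i\partial_t u+\partial_x^2u=\pm 2|u|^2u.
\end{equation}
Upper signs always refer to the defocusing case and lower signs to the focusing case. We measure a function by the $L^2$ norm it carries in each frequency interval $I_k=[k-\frac12,k+\frac12)$, $k\in\Z$. For $s\geq 0$ and $1\leq p<\infty$, put
\begin{equation}\label{norm}
a_k(f):=\jb{k}^s\|\widehat f\|_{L^2(I_k)} \qtq{and} \|f\|_{\M}:=\|a_k(f)\|_{\ell^p_k(\Z)}.
\end{equation}
Feichtinger's modulation space $\M(\R)$ consists of the tempered distributions with $\widehat f\in L^2_{\mathrm{loc}}$ for which this norm is finite \cite{Fei}. The Schwartz class $\mathcal S(\R)$ is dense in it.

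Haque, Killip, Vi\c{s}an, and Zhang \cite{HKVZ} proved the next two theorems under the additional hypothesis $s<\frac32-\frac1p$. Our purpose is to give a simpler proof. It makes no use of that hypothesis, so we omit it. The first theorem is about Schwartz solutions; for the meaning of equicontinuity, see Definition~\ref{D:equi}.

\begin{theorem}\label{T:bounds}
Let $1\leq p<\infty$ and $s\geq0$. Every Schwartz solution of \eqref{mkdv} or \eqref{nls} obeys
\begin{equation}\label{apriori}
\sup_{t\in\R}\|u(t)\|_{\M}\lesssim\bigl(1+\|u(0)\|_{\M}\bigr)^{c(s,p)}\|u(0)\|_{\M},
\end{equation}
with $c(s,p)=ps+\frac p2-1$ for $p\geq 2$ and $c(s,p)=2s+\frac2p-1$ for $p\leq2$. If a set $Q\subset\mathcal S(\R)$ is bounded and equicontinuous in $\M(\R)$, then so is the set
\[
Q^*:=\{u(t):\ t\in\R,\ u\text{ is a solution with }u(0)\in Q\}.
\]
\end{theorem}

It was observed in \cite{HKVZ} that this last property is what one needs to carry well-posedness from Sobolev spaces over to modulation spaces. This leads to the second theorem.

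\begin{theorem}\label{T:gwp}
Let $1\leq p<\infty$ and $s\geq 0$. For each of \eqref{mkdv} and \eqref{nls}, the solution map on Schwartz data has a unique jointly continuous extension $\Phi:\R\times\M(\R)\to\M(\R)$. Every orbit $\{\Phi(t,u_0):t\in\R\}$ with $u_0\in\M(\R)$ is bounded and equicontinuous in $\M(\R)$.
\end{theorem}

We quote two results about these equations, both of which are also quoted in \cite{HKVZ}. One is the classical fact that Schwartz data give rise to unique global solutions $u\in C^1(\R;\mathcal S(\R))$; see \cite{Kato,Tsu}. The other is well-posedness in $H^\sigma(\R)$ for $\sigma>-\frac12$, due to Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV} and stated below as Theorem~\ref{T:HKV}. The latter gives no control of modulation norms and is not used in the proof of Theorem~\ref{T:bounds}.

\subsection{Prior work}

Conservation laws that control rough Sobolev norms for these equations were found by Koch and Tataru \cite{KT}, using the transmission coefficient, and by Killip, Vi\c{s}an, and X.~Zhang \cite{KVZ}, using the perturbation determinant. Oh and Wang \cite{OW20} had the idea of applying Galilei boosts to the determinant, which produces one conservation law for each interval $I_k$. This gave time-uniform bounds in $\M$ for $2\leq p<\infty$ and $0\leq s<1-\frac1p$. Klaus \cite{Kla23} treated $s=0$ and $1\leq p<2$.

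Local well-posedness in these spaces was obtained by contraction arguments in \cite{Guo,Kla23} for \eqref{nls} and, when $s\geq\frac14$, in \cite{CG,OW21} for \eqref{mkdv}. For large $s$, Oh and Wang \cite{OW21} continue solutions by persistence of regularity, with bounds that depend on the time interval. They also state the expectation that their restriction on $s$ in the uniform bounds can be relaxed. The paper \cite{HKVZ} reached $s<\frac32-\frac1p$, added equicontinuity, and settled well-posedness of \eqref{mkdv} for $0\leq s<\frac14$. We are not aware of an earlier proof of Theorem~\ref{T:bounds} for $s\geq\frac32-\frac1p$ and $p\neq2$.

The algebraic identities that we use are not new. The derivation of conservation laws from the Riccati form of the Zakharov--Shabat system \cite{AKNS,ZS} is classical; see \cite{WSK}. Closest to our construction is a recent preprint of Klaus \cite{Kla26} on defocusing \eqref{nls} with non-decaying data. He pairs the Riccati equations at different spectral parameters and expands a geometric series, obtaining a conserved density that is a sum of squares of second differences in the spectral parameter. Proposition~\ref{P:E} is the same construction with a derivative of arbitrary order in place of the second difference. Our contribution is the way these quantities are estimated and used. We prove all the identities that we need.

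\subsection{Methods}

The argument of \cite{HKVZ} expands the logarithm of the determinant in a series of traces and takes a difference of two such series. The quartic term is computed by residues. It and the higher terms are then estimated separately, each in several ranges of $p$. Equicontinuity is obtained by carrying out these estimates with an auxiliary weight adapted to $Q$. We need none of these steps.

We start instead from the decaying solution $r(z)$ of the Riccati equation
\begin{equation}\label{riccati}
r'+zr+vr^2=u,\qquad v:=\pm\bar u,\qquad \Re z>0.
\end{equation}
For small $u$, the quantity
\begin{equation}\label{kernel}
\sum_{n\geq1}(\pm1)^{n-1}\int r(z_1)^n\,\overline{r(z_2)^n}\,dx
\end{equation}
is conserved. As motivation, insert the formal expansion $r=u/z-u'/z^2+\cdots$ about $z=\infty$. The first two diagonal coefficients of \eqref{kernel} are then the mass $\int|u|^2$ and the energy $\int|u'|^2\pm|u|^4$.

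We expand about $z=2-ik$ instead. The $N$th diagonal coefficient is again a signed sum of squares, and its quadratic part is $\int\jb{\xi-k}^{-2N-2}|\widehat u|^2\,d\xi$. This is the mass near frequency $k$, with a weight that decays as fast as we like. We solve \eqref{riccati} in an algebra of Taylor series, which bounds all the nonlinear corrections at once. The outcome is one inequality for the numbers $a_k(u(t))$, namely \eqref{key}. Both claims of Theorem~\ref{T:bounds} follow from it by Young's inequality.

The reduction to small data by scaling, and the strategy by which Theorem~\ref{T:gwp} is deduced in Section~\ref{S:gwp}, follow \cite{HKVZ}.

\subsection{Notation}

The exponents $s\geq 0$ and $1\leq p<\infty$ are fixed from now on, as is the integer $N:=\lceil s\rceil+1$. Implicit constants depend only on $s$ and $p$; in particular, they never depend on $k$ or $t$. We use the unitary Fourier transform, denote $x$-derivatives by primes, and write $\wedge$ and $\vee$ for minimum and maximum. As in \cite{HKVZ}, we take
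\[
\jb{x}:=|2+ix|, \qtq{so that} \jb{x}\geq 2 \qtq{and} \jb{x+y}\leq\jb{x}\jb{y}.
\]

\section{Preliminaries}

\subsection{Modulation spaces and equicontinuity}

For integers $K\geq0$, we denote the tail of the norm \eqref{norm} by
\[
T_K(f):=\|a_k(f)\|_{\ell^p(|k|\geq K)}.
\]
Thus $T_0(f)=\|f\|_{\M}$.

\begin{definition}\label{D:equi}
A bounded set $Q\subset\M(\R)$ is \emph{equicontinuous} if $\sup_{f\in Q}T_K(f)\to0$ as $K\to\infty$.
\end{definition}

Finite sets are equicontinuous because $p<\infty$. So are convergent sequences, because $T_K(f_n)\leq T_K(f)+\|f_n-f\|_{\M}$.

\begin{lemma}\label{L:sobolev}
Let $\sigma=-\frac12+\frac1{4p}$. For each $K$ there is a constant $C(K)$ such that
\[
\|f\|_{H^\sigma}\lesssim\|f\|_{\M}\leq C(K)\|f\|_{H^\sigma}+T_K(f).
\]
\end{lemma}

\begin{proof}
As $\jb{k}^{2\sigma}\in\ell^{p'}$, H\"older's inequality gives
\[
\|f\|_{H^\sigma}^2\lesssim\sum_k\jb{k}^{2\sigma}a_k(f)^2\lesssim\|a_k(f)\|_{\ell^{2p}}^2\leq\|f\|_{\M}^2.
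\]
The second inequality holds because each $a_k$ is a bounded seminorm on $H^\sigma$.
\end{proof}

\subsection{Conservation laws and the Riccati equation}

Fix $k\in\Z$ and write $z=2-ik-\zeta$ with $|\zeta|\leq1$, so that $\Re z\geq1$. The operator $(z+\partial)^{-1}$ on $L^2(\R)$ has the absolutely convergent Taylor series
\[
R:=\sum_{\ell\geq0}\zeta^\ell\,(2-ik+\partial)^{-\ell-1},
\]
whose $\ell$th coefficient has a symbol of modulus $\jb{\xi-k}^{-\ell-1}$.

We let $R$ act on power series $g=\sum_{j\geq0}[g]_j\,\zeta^j$ with coefficients $[g]_j\in L^2(\R)$, and we extend the notation \eqref{norm} to such series by setting
\[
a_m(g):=\sum_{j\geq0}w_j(m)\bigl\|\widehat{[g]_j}\bigr\|_{L^2(I_m)},
\qquad w_j(m):=\jb{k}^{j\wedge s}\jb{m}^{s-(j\wedge s)}.
\]
Each power of $\zeta$ thus trades a factor $\jb{m}$ for a factor $\jb{k}$, until $\jb{m}^s$ has become $\jb{k}^s$. Put
\[
\|g\|_{X_q}:=\|a_m(g)\|_{\ell^q_m} \qtq{and} b_k(g):=\sum_{m\in\Z}\jb{m-k}^{-1}a_m(g).
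\]
If $f$ does not depend on $\zeta$, then $a_m(f)$ has its earlier meaning and $\|f\|_{X_p}=\|f\|_{\M}$.

The series with finite $X_1$ norm form a Banach space. Since $w_j\geq1$, each $g\in X_1$ converges absolutely in $L^2\cap C_0$ for $|\zeta|\leq1$, where $C_0$ denotes the continuous functions vanishing at infinity. Moreover,
\begin{equation}\label{eval}
\|g(\zeta)\|_{L^2}\vee\|g(\zeta)\|_{L^\infty}\leq\|g\|_{X_1}
\qtq{and}
\jb{k}^s\|[g]_N\|_{L^2}\leq\|g\|_{X_1},
\end{equation}
the latter because $w_N\equiv\jb{k}^s$.

\begin{lemma}\label{L:algebra}
For $q\in\{1,p\}$, and uniformly in $k$,
\[
\|gh\|_{X_q}\lesssim\|g\|_{X_q}\|h\|_{X_1}
\qtq{and}
\|Rg\|_{X_1}\lesssim b_k(g)\lesssim\|g\|_{X_p}.
\]
\end{lemma}

\begin{proof}
The set $I_m+I_{m'}$ meets $I_n$ only if $|n-m-m'|\leq1$. In that case $\jb{n}\lesssim\jb{m}\jb{m'}$. As $j\mapsto j\wedge s$ is nondecreasing and subadditive, it follows that $w_{j+\ell}(n)\lesssim w_j(m)w_\ell(m')$. Using $L^2(I_{m'})\subset L^1$ and $L^2*L^1\subset L^2$, we get
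\[
a_n(gh)\lesssim\sum_{|n-m-m'|\leq1}a_m(g)\,a_{m'}(h).
\]
Young's inequality now gives the product estimate.

For $\xi\in I_m$ we have $\jb{k}/\jb{m}\lesssim\jb{\xi-k}$, and so $w_{j+\ell}(m)\lesssim\jb{\xi-k}^{\ell\wedge s}w_j(m)$. Since $\jb{\xi-k}\geq2$, this yields
\[
w_{j+\ell}(m)\jb{\xi-k}^{-\ell-1}\lesssim2^{-\ell}\jb{m-k}^{-1}w_j(m).
\]
Summing over $j$ and $\ell$, we find $a_m(Rg)\lesssim\jb{m-k}^{-1}a_m(g)$, whence $\|Rg\|_{X_1}\lesssim b_k(g)$. The last inequality is H\"older's, since $\jb{\cdot}^{-1}\in\ell^{p'}$.
\end{proof}

\begin{lemma}\label{L:riccati}
There is $\varepsilon_0\in(0,1]$, independent of $k$, with the following property. If $u\in\mathcal S(\R)$ and $\|u\|_{\M}\leq\varepsilon_0$, then the equation $r=R(u-vr^2)$ has a unique solution in the closed unit ball of $X_1$. It satisfies $\|r\|_{X_1}\leq\frac12$ and
\begin{equation}\label{error}
\|r-Ru\|_{X_1}+\sum_{n\geq2}\|r^n\|_{X_1}\lesssim b_k(u)^2.
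\end{equation}
If $u$ is a $C^1$ function of $t$, then so is $r\in X_1$.
\end{lemma}

\begin{proof}
Note that $\|v\|_{\M}=\|u\|_{\M}$. For $\varepsilon_0$ small, Lemma~\ref{L:algebra} gives
\[
\|Ru\|_{X_1}\leq\tfrac14 \qtq{and} \|R(vgh)\|_{X_1}\leq\tfrac14\|g\|_{X_1}\|h\|_{X_1}.
\]
Hence $r\mapsto R(u-vr^2)$ maps the unit ball into the ball of radius $\frac12$, with Lipschitz constant $\frac12$. Its fixed point obeys $\|r-Ru\|_{X_1}\leq\frac14\|r\|_{X_1}^2$, and therefore
\[
\|r\|_{X_1}\leq2\|Ru\|_{X_1}\lesssim b_k(u)\lesssim\varepsilon_0.
\]
After decreasing $\varepsilon_0$, the product estimate gives $\|r^{n+1}\|_{X_1}\leq\frac12\|r^n\|_{X_1}$, and \eqref{error} follows. The last claim comes from the implicit function theorem, as $g\mapsto g+2R(vrg)$ is invertible on $X_1$.
\end{proof}

For each $|\zeta|\leq1$, the function $r(\zeta)\in L^2\cap C_0$ equals $(z+\partial)^{-1}(u-vr(\zeta)^2)$. It is therefore a $C^1$ solution of \eqref{riccati}, and $|r(\zeta)|\leq\frac12$ by \eqref{eval}.

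\begin{proposition}\label{P:E}
Let $u$ be a Schwartz solution of \eqref{mkdv} or \eqref{nls}. Then
\[
E_k(u):=\sum_{n\geq1}(\pm1)^{n-1}\bigl\|[r^n]_N\bigr\|_{L^2}^2
\]
is constant on any time interval on which $\|u(t)\|_{\M}\leq\varepsilon_0$.
\end{proposition}

\begin{proof}
We first recall why $\int\bar u\,r(\zeta)\,dx$ is conserved for each $|\zeta|\leq1$. Direct substitution shows that both equations have the zero-curvature form
\begin{equation}\label{zc}
\partial_tu=C'+zC-2uA,\qquad \partial_tv=B'-zB+2vA,\qquad A'=vC-uB,
\end{equation}
with the following coefficients:
\[
\begin{array}{c|c|c}
 & \text{\eqref{nls}} & \text{\eqref{mkdv}}\\ \hline
A & i(uv-z^2/2) & uv'-u'v+zuv-z^3/2\\
B & -i(v'+zv) & -v''-zv'-z^2v+2uv^2\\
C & i(u'-zu) & -u''+zu'-z^2u+2u^2v
\end{array}
\]
Write $r=r(\zeta)$ and $F=C-2Ar-Br^2$. By \eqref{riccati} and then \eqref{zc},
\begin{align*}
(\partial+z+2vr)F&=(C'+zC-2uA)-2(A'-vC+uB)r-(B'-zB+2vA)r^2\\
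&=\partial_tu-r^2\partial_tv.
\end{align*}
Differentiating \eqref{riccati} in time shows that $\partial_tr$ solves the same equation. Thus $y=\partial_tr-F$ is a bounded solution of $y'=-(z+2vr)y$. As $\Re z>0$ and $vr\in L^1$, every nonzero solution is unbounded as $x\to-\infty$. So $\partial_tr=F$, and
\[
\partial_t(vr)=B'r-B(zr+vr^2)+vC=(A+Br)'.
\]
The function $A+Br$ has the same limit at both ends of the line. Hence $\int\bar ur\,dx$ is conserved.

Now take $|\zeta_1|,|\zeta_2|\leq1$, with corresponding parameters $z_1,z_2$, and write $r=r(\zeta_1)$ and $\rho=\overline{r(\zeta_2)}$. The two Riccati equations give
\[
(r\rho)'+(z_1+\bar z_2)\,r\rho=(\bar ur+u\rho)(1\mp r\rho).
\]
Divide by $1\mp r\rho$ and integrate. The first term becomes the derivative of $\mp\log(1\mp r\rho)$ and drops out, leaving
\[
(z_1+\bar z_2)\int\frac{r\rho}{1\mp r\rho}\,dx=\int\bar u\,r(\zeta_1)\,dx+\overline{\int\bar u\,r(\zeta_2)\,dx}.
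\]
The right side is conserved and $z_1+\bar z_2\neq0$. Consequently,
\[
\int\frac{r\rho}{1\mp r\rho}\,dx=\sum_{n\geq1}(\pm1)^{n-1}\int r(\zeta_1)^n\,\overline{r(\zeta_2)^n}\,dx
\]
is conserved. Since $\sum_n\|r^n\|_{X_1}<\infty$, this is an absolutely convergent power series in $\zeta_1$ and $\bar\zeta_2$. Each coefficient is therefore conserved, and that of $\zeta_1^N\bar\zeta_2^N$ is $E_k(u)$.
\end{proof}

\subsection{The scaling symmetry}

Write $f_\lambda(x)=\lambda^{-1}f(x/\lambda)$. If $u$ is a solution, then so is $t\mapsto u(\lambda^{-d}t)_\lambda$, where $d=2$ for \eqref{nls} and $d=3$ for \eqref{mkdv}. We use only odd integers $\lambda$, for which each $\lambda I_k$ is exactly a union of intervals $I_m$.

\begin{lemma}\label{L:scaling}
For odd integers $\lambda\geq1$ and integers $K\geq0$,
\[
T_K(f_\lambda)\leq\lambda^{-\frac1{p\vee2}}\,T_K(f)
\qtq{and}
T_{\lambda K}(f)\lesssim\lambda^{s+\frac1{p\wedge2}}\,T_K(f_\lambda).
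\]
\end{lemma}

\begin{proof}
The sets $J_k=\{m\in\Z:|m-\lambda k|<\lambda/2\}$ partition $\Z$ into blocks of $\lambda$ integers. Let $y_m=\|\widehat f\|_{L^2(I_m)}$. As $\widehat{f_\lambda}(\xi)=\widehat f(\lambda\xi)$, we have $\|\widehat{f_\lambda}\|_{L^2(I_k)}=\lambda^{-1/2}\|y\|_{\ell^2(J_k)}$. Comparing the $\ell^2$ and $\ell^p$ norms on $\lambda$ points, we obtain
\[
\lambda^{-\frac1{p\wedge2}}\|y\|_{\ell^p(J_k)}\leq\|\widehat{f_\lambda}\|_{L^2(I_k)}\leq\lambda^{-\frac1{p\vee2}}\|y\|_{\ell^p(J_k)}.
\]
For $m\in J_k$ we have $|k|\leq|m|$ and $\jb{m}\leq2\lambda\jb{k}$; also, $|m|\geq\lambda K$ forces $|k|\geq K$. Both claims follow on multiplying by $\jb{k}^s$ and taking the $\ell^p$ norm over $|k|\geq K$.
\end{proof}

\section{A priori bounds and equicontinuity}

The conservation of $E_k$ enters the proof of Theorem~\ref{T:bounds} through one estimate on tails.

\begin{lemma}\label{L:tails}
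There is $C_*\geq1$ such that the following holds. If a Schwartz solution satisfies $\|u\|_{\M}\leq\varepsilon_0$ at all times between $0$ and $t$, then for every $K\geq0$,
\begin{equation}\label{tails}
\begin{aligned}
T_{2K}(u(t))&\leq C_*\bigl[T_K(u(0))+T_K(u(t))^2\bigr]\\
&\quad+C_*\jb{K}^{-\frac1p}\bigl[\|u(0)\|_{\M}+\|u(t)\|_{\M}^2\bigr].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
L_k(u):=\jb{k}^s\|[Ru]_N\|_{L^2}=\jb{k}^s\bigl\|\jb{\xi-k}^{-N-1}\widehat u\bigr\|_{L^2}.
\]
Since $\jb{k}^s\leq\jb{m}^s\jb{m-k}^s$ and $N\geq s+1$, we have
\[
a_k(u)\lesssim L_k(u)\lesssim\sum_m\jb{m-k}^{-2}a_m(u).
\]
By \eqref{eval} and \eqref{error},
\[
\jb{k}^s\|[r]_N\|_{L^2}=L_k(u)+O\bigl(b_k(u)^2\bigr)
\qtq{and}
\jb{k}^s\sum_{n\geq2}\|[r^n]_N\|_{L^2}\lesssim b_k(u)^2.
\]
Thus $\jb{k}^s|E_k(u)|^{1/2}=L_k(u)+O(b_k(u)^2)$, for either choice of sign. By Proposition~\ref{P:E}, the left side is the same at times $0$ and $t$. Therefore
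\begin{equation}\label{key}
a_k(u(t))\lesssim\sum_m\jb{m-k}^{-2}a_m(u(0))+b_k(u(0))^2+b_k(u(t))^2.
\end{equation}

We take the $\ell^p$ norm of \eqref{key} over $|k|\geq2K$. For such $k$, every $m$ satisfies $|m|\geq K$ or $|m-k|\geq K$. Splitting the sums accordingly and using Young's inequality, in the forms $\ell^1*\ell^p\subset\ell^p$ and $\ell^{(2p)'}*\ell^p\subset\ell^{2p}$, we get
\begin{align*}
\Bigl\|\sum_m\jb{m-k}^{-2}a_m(f)\Bigr\|_{\ell^p(|k|\geq2K)}&\lesssim T_K(f)+\jb{K}^{-1}\|f\|_{\M},\\
\|b_k(f)\|_{\ell^{2p}(|k|\geq2K)}&\lesssim T_K(f)+\jb{K}^{-\frac1{2p}}\|f\|_{\M}.
\end{align*}
This proves \eqref{tails}; the terms quadratic in $u(0)$ are absorbed by the linear ones because $\varepsilon_0\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bounds}]
Let $\delta=\varepsilon_0\wedge\frac1{4C_*}$ and $\varepsilon=\frac{\delta}{8C_*}$. Suppose first that $\|u(0)\|_{\M}\leq\varepsilon$. On any time interval containing $0$ on which $\|u(t)\|_{\M}\leq\delta$, the case $K=0$ of \eqref{tails} gives $\|u(t)\|_{\M}\leq2C_*\|u(0)\|_{\M}+\frac12\|u(t)\|_{\M}$, that is,
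\begin{equation}\label{small}
\|u(t)\|_{\M}\leq4C_*\|u(0)\|_{\M}\leq\tfrac\delta2.
\end{equation}
As the norm is continuous in time, \eqref{small} holds for all $t\in\R$, and hence so does \eqref{tails}.

Next, let $Q\subset\mathcal S(\R)$ be equicontinuous and contained in the ball of radius $\varepsilon$. By \eqref{small}, the numbers $\sup_{f\in Q^*}T_K(f)$ decrease to a limit $\tau\leq\delta$. Taking the supremum over $t\in\R$ and $u(0)\in Q$ in \eqref{tails} and letting $K\to\infty$, we find
\[
\tau\leq C_*\tau^2\leq\tfrac14\tau.
\]
So $\tau=0$, which means that $Q^*$ is equicontinuous.

For data of any size, Lemma~\ref{L:scaling} with $K=0$ provides an odd integer $\lambda\lesssim(1+\|u(0)\|_{\M})^{p\vee2}$ such that $\|u(0)_\lambda\|_{\M}\leq\varepsilon$. We apply \eqref{small} to the rescaled solution and use both parts of that lemma:
\[
\sup_{t\in\R}\|u(t)\|_{\M}\lesssim\lambda^{s+\frac1{p\wedge2}}\|u(0)_\lambda\|_{\M}\leq\lambda^{s+\frac1{p\wedge2}-\frac1{p\vee2}}\|u(0)\|_{\M}.
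\]
This is \eqref{apriori}, because $(p\vee2)\bigl(s+\frac1{p\wedge2}\bigr)-1=c(s,p)$. Finally, if $Q$ is bounded and equicontinuous, a single $\lambda$ serves for all of its elements. By Lemma~\ref{L:scaling}, the map $f\mapsto f_\lambda$ and its inverse preserve boundedness and equicontinuity. The claim about $Q^*$ thus follows from the case of small data.
\end{proof}

\section{Global well-posedness in modulation spaces}\label{S:gwp}

To pass to rough data, we use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{HKV}}]\label{T:HKV}
Let $\sigma>-\frac12$. For \eqref{mkdv} and \eqref{nls}, with either sign, the solution map on Schwartz data extends to a jointly continuous map $\Phi:\R\times H^\sigma(\R)\to H^\sigma(\R)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:gwp}]
Take $\sigma$ as in Lemma~\ref{L:sobolev}, so that $\M\hookrightarrow H^\sigma$, and let $\Phi$ be the map of Theorem~\ref{T:HKV}. We show that its restriction to $\R\times\M$ has the required properties. Uniqueness follows from the density of $\mathcal S(\R)$.

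Let $Q\subset\M$ be bounded and equicontinuous. Each $f\in Q$ is the $\M$-limit of Schwartz functions $f_n$ with $a_k(f_n)\leq a_k(f)$ for all $k$. Indeed, one may discard the intervals $I_k$ with $|k|>n$ and, on each remaining interval, approximate $\widehat f$ by a test function supported in its interior and of no larger $L^2$ norm. The set $\widetilde Q$ of all these approximants is bounded and equicontinuous, and by Theorem~\ref{T:bounds} so is $\widetilde Q^*$. Now $\Phi(t,f_n)\to\Phi(t,f)$ in $H^\sigma$, and each $a_k$ is continuous on $H^\sigma$. Fatou's lemma gives
\[
T_K(\Phi(t,f))\leq\liminf_{n\to\infty}T_K(\Phi(t,f_n))\leq\sup_{g\in\widetilde Q^*}T_K(g)
\]
for all $K\geq0$, $t\in\R$, and $f\in Q$. Hence $\Phi(\R\times Q)$ is a bounded and equicontinuous subset of $\M$. Taking $Q=\{u_0\}$, we see that $\Phi$ maps $\R\times\M$ into $\M$ and that orbits have the stated properties.

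Finally, suppose that $t_n\to t$ and that $u_n\to u_0$ in $\M$. The set $Q=\{u_n:n\geq0\}$ is bounded and equicontinuous. By Theorem~\ref{T:HKV}, $\Phi(t_n,u_n)\to\Phi(t,u_0)$ in $H^\sigma$. So for every $K$, Lemma~\ref{L:sobolev} gives
\[
\limsup_{n\to\infty}\|\Phi(t_n,u_n)-\Phi(t,u_0)\|_{\M}\leq2\sup_{g\in\Phi(\R\times Q)}T_K(g).
\]
The right side tends to zero as $K\to\infty$, which proves joint continuity.
\end{proof}

\end{document}
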